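# SYMMETRY UNDER α → α + 1 AND TIME REVERSAL INVARIANCE FORCE TOTAL HELICITY FLIP

Claude

*Autonomous unpublished manuscript*

**Abstract**

The conflict between helicity conservation and flux periodicity in spin one-half Aharonov-Bohm scattering is studied for a flux tube with an arbitrary interior. Time reversal invariance is shown to imply that at $\alpha=\frac12$ the helicity flip cross section at normal incidence is at least $(1-\Delta^2/4)/p$ for every momentum $p$, where $\Delta$ measures the failure of the symmetry $\alpha\to\alpha+1$. The bound is attained for every $\Delta$. When the symmetry is exact, some incident wave has its helicity reversed with certainty. If time reversal invariance is replaced by continuity, a symmetric tube must either reverse the helicity of some wave completely or possess a threshold state. If such a tube conserves helicity, it must bind states of arbitrarily large spacelike momentum.

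## I. Introduction

The Dirac equation in the field of a magnetic filament requires a boundary condition at the origin.$^1$ Hagen$^2$ obtained one by shrinking a tube of finite radius. His solution conserves helicity but is not invariant under the shift $\alpha\to\alpha+1$ of the flux parameter. Coutinho and Perez$^3$ replied that helicity conservation leaves a free parameter, which might be used to restore the symmetry. Hagen$^4$ then showed that no value of this parameter makes both spin components regular, and concluded that helicity conservation forbids the symmetry.

That conclusion identifies the symmetry with the absence of singular solutions. If the symmetry is taken to mean only that fluxes $\alpha$ and $\alpha+1$ scatter alike, the conclusion fails, since a singular boundary condition can be made to depend only on the fractional part of $\alpha$. Araujo, Coutinho and Perez$^5$ examined the full four parameter family of conditions and found that helicity conservation and the symmetry can coexist. The larger family allowed by the Pauli equation has since been classified as well.$^6$ These works concern a filament, and they leave open whether the conflict noticed in ref. 4 reflects a general law.

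There are indications from other subjects that it does. An antisymmetric reflection matrix of odd order has a null vector,$^7$ and this mechanism protects conduction along a half quantum of flux in a topological insulator.$^8$ Closest to the present work is that of Sbierski, Schneider and Brouwer.$^9$ For a line of flux $\frac12$ in a single planar Dirac cone, they observed that time reversal forbids reflection of the wave with no centrifugal barrier. They also found that smoothing the line into a positive or a negative flux gives that wave amplitudes of opposite sign. In field theory it has recently been shown that anomalies can force a half quantum defect to break a discrete symmetry,$^{10}$ and that a unit of axial flux pumps chiral modes onto a defect.$^{11}$ Spectral flow is also known to produce surface states of a Weyl particle whatever the boundary condition.$^{12}$

These ideas are developed here into exact statements about helicity in Aharonov-Bohm (AB) scattering. The tube may have any radius and any elastic interior, and it need not be rotationally symmetric. Three results are obtained, which to my knowledge are new.

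(A) With time reversal invariance, the violations of helicity conservation and of $\alpha\to\alpha+1$ obey a sharp inequality. If either law is exact, the other is maximally violated at every energy.

(B) With no discrete symmetry, a tube which is continuous and periodic in the flux either flips some wave completely or has a threshold state.

(C) A continuous and periodic tube which conserves helicity has spacelike bound states.

The scattering matrix of a general tube is constructed in Section II. Section III derives (A), and Section IV derives (B) and (C). Each of these two sections ends with examples which test the hypotheses. The last section states the sense in which the claim of ref. 4 is correct.

## II. The General Scattering Matrix

Let the tube be uniform along the $z$ axis, with all of its structure confined to $r<R_0$. Outside it the Dirac equation is

$$E\psi=[M\rho_3+\rho_1\Lambda]\psi,\qquad \Lambda=\sigma\cdot\Pi, \tag{2.1}$$

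where $\rho$ and $\sigma$ are commuting sets of Pauli matrices and

$$\Pi_r=-i\partial_r,\qquad \Pi_\phi=(-i\partial_\phi+\alpha)/r,\qquad \Pi_z=q .$$

An energy $E>M\ge0$ is fixed throughout, and $p=(E^2-M^2)^{1/2}$. The upper two-spinor $\chi$ of $\psi$ satisfies $\Lambda^2\chi=p^2\chi$, and the lower one is $\Lambda\chi/(E+M)$. Thus $\chi$ is the sum of two helicity components $\chi_h=\frac12(1+h\Lambda/p)\chi$, $h=\pm1$, which obey $\Lambda\chi_h=hp\chi_h$. With the expansion

$$\chi_h=r^{-1/2}\sum_{j\in\mathbb Z+\frac12}\begin{pmatrix}u_{hj}\,e^{i(j-\frac12)\phi}\\ ih\,v_{hj}\,e^{i(j+\frac12)\phi}\end{pmatrix} \tag{2.2}$$

and the notation $\mu=j+\alpha$, each partial wave satisfies

$$u'=\frac{\mu}{r}u-(p+hq)v,\qquad v'=(p-hq)u-\frac{\mu}{r}v . \tag{2.3}$$

The radial current is a positive multiple of $\sum_h h\chi_h^\dagger\sigma_r\chi_h$. In terms of

$$x=u-iv,\qquad y=u+iv,$$

the outward flow through a circle is therefore a positive multiple of $\sum_{hj}(|y_{hj}|^2-|x_{hj}|^2)$.

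Choose $R>R_0$, and let $x$ and $y$ henceforth denote the sequences of values at $r=R$. Call a solution in $R_0<r<R$ *admitted* if it is square integrable near $r=R$ and can be joined to a solution inside the tube. Its partial waves are continued to $r>R$ by (2.3). The only general assumption about the interior is that the admitted solutions are exactly those with

$$y=V(\alpha,q)\,x,\qquad V\ \text{unitary}, \tag{2.4}$$

where $x$ ranges over all square summable sequences. This says that current is conserved and that anything can be sent in or made to come out. It is taken as the definition of an elastic tube. It covers the self-adjoint extensions for a filament as well as tubes of finite size, and it allows $V$ to mix all values of $j$ and $h$.

Multiplication by $e^{-i\phi}$ carries exterior solutions for flux $\alpha$ into those for flux $\alpha+1$ and leaves $\mu$ unchanged. The tube will be called *symmetric* if $V(\alpha+1,q)$ and $V(\alpha,q)$ have the same matrix elements when the partial waves are labeled by $\mu$. It *conserves helicity* if the two helicity components of an admitted solution are separately admitted, that is, if $V$ is diagonal in $h$.

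The centrifugal barrier fixes the behavior of $V$ at large $|j|$. Take $R_1$ between $R_0$ and $R$, and let $\zeta(r)$ rise linearly from $0$ at $R_1$ to $1$ at $R$. By (2.3),

$$v(R)=\int_{R_1}^R(r/R)^{\mu}\,[\zeta'v+\zeta(p-hq)u]\,dr .$$

For $\mu>0$ the Schwarz inequality then gives

$$(2\mu+1)|v(R)|^2\le \text{const}\int_{R_1}^R(|u|^2+|v|^2)\,dr,$$

with a constant independent of $\mu$. For $\mu<0$ the same bound holds for $(2|\mu|+1)|u(R)|^2$.

Let $\epsilon$ be the diagonal operator $\mathrm{sgn}\,j$. Since $y-x=2iv$ and $y+x=2u$, the sequence $|j|^{1/2}(V-\epsilon)x$ is square summable for every square summable $x$. By the closed graph theorem $|j|^{1/2}(V-\epsilon)$ is bounded, and hence

$$V\simeq\epsilon . \tag{2.5}$$

Here and below $\simeq$ denotes equality up to a compact operator.

One also needs the exterior solution which is outgoing for $|q|<p$ and decaying for $|q|>p$. It is

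$$u=r^{1/2}K_{\mu-\frac12}(\kappa r),\qquad v=\frac{\kappa\, r^{1/2}}{p+hq}K_{\mu+\frac12}(\kappa r), \tag{2.6}$$

where $\kappa=(q^2-p^2)^{1/2}$ is positive or negative imaginary. At $r=R$ it satisfies $x=cy$, with

$$c(\mu,hq)=\frac{1-iw}{1+iw},\qquad w=\frac{F_{\mu-\frac12}(\kappa R)}{(hq+p)R}=\frac{(hq-p)R}{F_{-\mu-\frac12}(\kappa R)}, \tag{2.7}$$

and $F_\nu(z)=zK_{\nu+1}(z)/K_\nu(z)$. The recurrence relation for $K_\nu$ gives $F_\nu=2\nu+F_{-\nu}$. For $s>0$ one also has$^{13}$

$$K_\nu(s)=\int_0^\infty e^{-s\cosh\tau}\cosh\nu\tau\,d\tau,\qquad |K_\nu(-is)|^2=2\int_0^\infty K_0(2s\sinh\tau)\cosh2\nu\tau\,d\tau .$$

Both integrals are positive and logarithmically convex in $\nu$, so $|F_\nu|$ increases with $\nu$ for the arguments which occur. Consequently

$$|F_\nu(z)-2\max(\nu,0)|=|F_{-|\nu|}(z)|\le|F_0(z)| . \tag{2.8}$$

The right side is bounded for bounded $z$ and vanishes as $z\to0$. Using the first form of $w$ when $hq\ne-p$ and the second when $hq\neq p$, one obtains three properties of $c$.

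(i) It extends to a continuous function of all real $\mu$ and $q$. One has $|c|<1$ for $|q|<p$, since (2.6) then carries current outward, and $|c|=1$ for $|q|\ge p$. At $|q|=p$, where (2.3) is solved by powers and logarithms, $x=cy$ selects the solution for which $\chi_h$ is bounded at infinity.

(ii) It tends to $\mp1$ as $\mu\to\pm\infty$, uniformly for bounded $q$. As a diagonal operator, $c$ is therefore norm continuous in $\alpha$ and $q$, and $c\simeq-\epsilon$.

(iii) For $|q|>p$ the number $w$ has the sign of $hq$, and $|w|$ goes from $0$ to $\infty$ as $\mu$ traverses the real line. The phase of $c$ thereby changes by $-\pi\,\mathrm{sgn}(hq)$.

Now let $|q|<p$ and put $t=(1-|c|^2)^{1/2}$. The outgoing wave of unit flow has $(x,y)=(c,1)/t$. The incoming one, obtained by conjugating $u$ and $v$, has $(x,y)=(1,\bar c)/t$. This choice differs from the usual one only by phases which depend on $\mu$ and $hq$. A solution with incoming amplitudes $a$ and outgoing amplitudes $b$ thus has

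$$x=(a+cb)/t,\qquad y=(\bar ca+b)/t, \tag{2.9}$$

or equivalently $x=ta+cy$ and $b=ty-\bar ca$. The condition (2.4) becomes $(1-Vc)y=Vta$.

The operator $1-Vc$ has no null vector because $|c|<1$. Since $1-Vc\simeq2$, the Fredholm alternative shows that it is invertible. Hence $b=Sa$, where

$$S=-\bar c+t(1-Vc)^{-1}Vt\;\simeq\;\epsilon . \tag{2.10}$$

The last step uses the compactness of $t$, which follows from (ii). Current conservation makes $S$ isometric, and $S\simeq\epsilon$ then makes it unitary. The block of $S$ which takes helicity $h$ to helicity $h'$ will be written $S_{h'h}$.

## III. The Time Reversal Constraint

In this section $q=0$. Time reversal is complex conjugation followed by $i\sigma_2$. It preserves helicity and reverses the flux. The theory is time reversal invariant if this operation carries the admitted solutions for flux $\alpha$ into those for flux $-\alpha$.

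According to (2.2), the reversed solution has $x_{h,-j}=h\bar y_{hj}$ and $y_{h,-j}=-h\bar x_{hj}$, where the right sides refer to the original solution. Equation (2.7) gives $c(-\mu,0)=-c(\mu,0)$. It then follows from (2.9) that the reversed solution has incoming amplitude $h\bar b_{h\mu}$ and outgoing amplitude $-h\bar a_{h\mu}$ in the wave $(h,-\mu)$. Since $\bar a=S^{T}\bar b$ by unitarity, invariance requires

$$S_{h'h}(-\alpha)_{\mu\mu'}=-hh'\,S_{hh'}(\alpha)_{-\mu',-\mu}. \tag{3.1}$$

The fluxes $\pm\frac12$ are related both by time reversal and by the shift $\alpha\to\alpha+1$. For each of them $\mu$ runs over the integers. With this labeling the failure of the symmetry is measured by the operator norm

$$\Delta=\|S(\tfrac12)-S(-\tfrac12)\| .$$

It vanishes for a symmetric tube and can never exceed $2$.

Fix $h$ and consider the sum of the two nonflip matrices,

$$B=S_{hh}(\tfrac12)+S_{hh}(-\tfrac12).$$

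By (3.1) the array $B_{-\mu,\mu'}$ is antisymmetric. Its restriction to $|\mu|,|\mu'|\le n$ has the odd order $2n+1$ and is therefore singular. If $Q_n$ projects onto these waves, there is thus a unit vector $a_n=Q_na_n$ with $Q_nBa_n=0$.

It remains to show that these vectors do not escape to infinite angular momentum. By (2.10) one can write $B=2\epsilon+C$, where $C$ is compact and $\epsilon=\mathrm{sgn}\,\mu$, with the value $1$ at $\mu=0$. Then

$$a_n=-\tfrac12\,\epsilon\,Q_nCa_n .$$

The vectors $Ca_n$ converge along a subsequence, and $Q_n$ tends strongly to $1$. Along that subsequence $a_n$ therefore converges in norm to a unit vector $a$, which satisfies $Ba=0$. (This is the stability of the mod 2 index of an antisymmetric Fredholm operator,$^{14}$ in the form needed here.) In other words,

$$S_{hh}(-\tfrac12)\,a=-S_{hh}(\tfrac12)\,a . \tag{3.2}$$

For this wave the nonflip amplitude changes sign under $\alpha\to\alpha+1$, so that $\Delta\ge2\|S_{hh}(\frac12)a\|$. By unitarity its probability of helicity flip is $P=1-\|S_{hh}(\frac12)a\|^2$.

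To pass to a cross section, note that a plane wave of unit current density supplies a flow $1/p$ to each incoming partial wave. Averaging over its direction in the plane removes the interference between different incident waves. The averaged flip cross section per unit length of tube is therefore

$$\sigma_{\rm flip}=\frac1p\sum_{\mu\mu'}|(S_{-h,h})_{\mu\mu'}|^2\ \ge\ \frac1p\,\|S_{-h,h}\,a\|^2=\frac Pp .$$

This establishes the first result.

**(A)** *Let the theory be time reversal invariant, and take $\alpha=\frac12$ and $q=0$. For every energy $E>M$ and each helicity there is an incident wave which satisfies (3.2), and*

$$P+\frac{\Delta^2}{4}\ge1,\qquad p\,\sigma_{\rm flip}+\frac{\Delta^2}{4}\ge1 . \tag{3.3}$$

*In particular, a symmetric tube has $P=1$ and $\sigma_{\rm flip}\ge1/p$, while a tube which conserves helicity has $\Delta=2$.*

The inequalities (3.3) cannot be improved. Consider a filament with the regular solution in every wave with $\mu\ne0$. These waves conserve helicity and scatter identically at $\alpha=\pm\frac12$. For $\mu=0$, Eq. (2.3) gives $u\pm iv\propto e^{\pm ipr}$. At $\alpha=\frac12$ impose at the origin the conditions

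$$(u+iv)_+\pm(u+iv)_-=e^{i\gamma_\pm}\left[(u-iv)_+\pm(u-iv)_-\right],$$

where the subscripts on the parentheses denote helicity. This is the two parameter family of ref. 4, with one phase for each spin projection. At $\alpha=-\frac12$ impose the time reversed conditions.

Up to a common phase, the nonflip and flip amplitudes at $\alpha=\frac12$ are $\frac12(e^{i\gamma_+}+e^{i\gamma_-})$ and $\frac12(e^{i\gamma_+}-e^{i\gamma_-})$. By (3.1) the first changes sign at $\alpha=-\frac12$ and the second does not. Hence

$$\Delta=2\left|\cos\tfrac12(\gamma_+-\gamma_-)\right|,\qquad P=p\,\sigma_{\rm flip}=\sin^2\tfrac12(\gamma_+-\gamma_-),$$

and equality holds in (3.3) for every $\Delta$ from $0$ to $2$.

The solution of ref. 2 lies at $\Delta=2$. The solution with both components of $\chi$ regular has $e^{i\gamma_\pm}=\mp1$ and lies at $\Delta=0$. It was excluded in ref. 4 because it flips helicity. One now sees that no symmetric and time reversal invariant tube, however constructed, has a smaller flip cross section at $\alpha=\frac12$.

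## IV. The Continuity Constraint

Time reversal invariance is now dropped. It is assumed instead that the tube is symmetric and *continuous*, meaning that $V(\alpha,q)$ is norm continuous in $\alpha$ and $q$ when the waves are labeled by $j$.

Fix a helicity $h$ and define two diagonal operators by

$$D=\begin{cases}\bar c&\text{on helicity }h\\ 1&\text{on helicity }-h,\end{cases}\qquad D'=\begin{cases}1&\text{on helicity }h\\ c&\text{on helicity }-h.\end{cases}$$

Choose $q_1<-p$ and $q_2>p$, and let $D_1$ and $D_2$ be the values of $D$ at these momenta. Both are unitary, and $D_1\simeq D_2$.

Both remaining results rest on the impossibility of deforming $D_1$ into $D_2$. Suppose that there were invertible operators $L(\alpha,s)$, $0\le s\le1$, which are norm continuous in $\alpha$ and $s$, are symmetric under $\alpha\to\alpha+1$, and satisfy

$$L(\alpha,0)=D_1,\qquad L(\alpha,1)=D_2,\qquad L(\alpha,s)\simeq D_1 . \tag{4.1}$$

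Then $N=LD_1^{-1}-1$ is compact and norm continuous. Let $Z_n(\mu)$ be a continuous function with values in $[0,1]$, equal to $1$ for $|\mu|\le n$ and to $0$ for $|\mu|\ge n+1$, and regard it as a diagonal operator. On the square $0\le\alpha,s\le1$ the operators $N$ form a compact set, so $Z_nNZ_n\to N$ uniformly. For large $n$ the finite determinant

$$d(\alpha,s)=\det(1+Z_nNZ_n)$$

is therefore continuous and nowhere zero. The symmetry gives $d(1,s)=d(0,s)$. The number of times that $d$ winds around the origin as $\alpha$ goes from $0$ to $1$ is thus independent of $s$.

At $s=0$ one has $d=1$, and the winding number is zero. At $s=1$,

$$d=\prod_j g_n(j+\alpha),\qquad g_n=1+Z_n^2(g-1),\qquad g(\mu)=\bar c(\mu,hq_2)\,c(\mu,hq_1).$$

As $\alpha$ goes from $0$ to $1$, the arguments $j+\alpha$ together traverse the real line once. The phase change of $d$ is thus that of $g_n$ along the whole line. Since $g\to1$ at both ends by (ii), this equals the phase change of $g$ when $n$ is large. By (iii) that change is $h\pi+h\pi=2\pi h$, which is not zero. Hence no family (4.1) exists.

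To apply this, consider

$$W(\alpha,q)=D-VD' .$$

A null vector $\xi$ of $W$ gives an admitted solution with $x=D'\xi$ and $y=D\xi$. For $|q|<p$, Eq. (2.9) shows that this solution has no outgoing wave of helicity $h$ and no incoming wave of helicity $-h$. Its incoming amplitudes of helicity $h$ are the corresponding components of $t\xi$. They are square summable, and they cannot all vanish because $1-Vc$ is invertible. The solution therefore describes total helicity flip.

For $|q|=p$ the solution has $x=cy$ in every partial wave, so that each wave is bounded at infinity. A nonzero admitted solution of this kind will be called a *threshold state*.

Suppose that neither case occurs for any $\alpha$. By (2.5) and (ii) one has $W\simeq2D\simeq2D_1$, so the Fredholm alternative makes $W$ invertible for all $|q|\le p$. By continuity and periodicity it remains invertible on a slightly larger interval $q_1\le q\le q_2$, for all $\alpha$. At the ends of this interval $D'=cD_i$, and

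$$(1-\tau)D_i+\tfrac12\tau W=\left[1-\tfrac12\tau(1+Vc)\right]D_i .$$

This is invertible for $0\le\tau<1$ because $\|1+Vc\|\le2$, and it equals $\frac12W$ at $\tau=1$. One can thus pass from $D_1$ to $\frac12W(\alpha,q_1)$, then through $\frac12W(\alpha,q)$ to $\frac12W(\alpha,q_2)$, and finally to $D_2$. This is a family of the forbidden type (4.1), and the second result follows.

**(B)** *Let the tube be symmetric and continuous, and let $E>M$. Unless it has a threshold state of energy $E$ at some flux, there exist for each helicity a flux, an angle of incidence, and an incident wave of energy $E$ whose helicity is reversed with probability one.*

Next let the tube also conserve helicity. Denote by $V_h$ and $c_h$ the blocks of $V$ and $c$ for helicity $h$, and let $q_1<-p$ and $q_2>p$ be arbitrary.

At either momentum a null vector of $1-V_hc_h$ is an admitted solution made up entirely of the decaying waves (2.6). It is a normalizable bound state, since the integral representation of $K_\nu$ gives $K_\nu(\kappa r)\le K_\nu(\kappa R)e^{-\kappa(r-R)}$ for all $\nu$ and $r\ge R$.

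Suppose that there is no such state at $q_1$ or $q_2$ for any $\alpha$. Then $1-V_hc_h\simeq2$ is invertible at both momenta, and so is

$$(1-\tau)\bar c_h-\tau V_h=\left[(1-\tau)-\tau V_hc_h\right]\bar c_h,\qquad 0\le\tau\le1 .$$

For $\tau\ne\frac12$ this follows from the unitarity of $V_hc_h$, and for $\tau=\frac12$ it is the supposition just made. These two paths join $\bar c_h$ to $-V_h$ at $q_1$ and at $q_2$. The unitary operators $-V_h(\alpha,q)$, $q_1\le q\le q_2$, join the two paths to each other. Every operator involved is $\simeq-\epsilon$. On extending them by the identity on helicity $-h$, one again obtains a family (4.1).

A bound state must therefore occur at $q_1$ or at $q_2$. If a single $q_1<-p$ is free of bound states for all $\alpha$, then every $q_2>p$ must have one. This gives the third result.

**(C)** *Let the tube be symmetric and continuous, and let it conserve helicity. Fix $E>M$ and a helicity. Then either for every $q>p$ or for every $q<-p$ there is a flux at which the tube binds a state with that energy, helicity and momentum. In particular, $E^2-q^2$ takes arbitrarily large negative values on bound states.*

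Some examples show the role of the hypotheses. For a filament, take the regular solution when $|\mu|\ge\frac12$. When $|\mu|<\frac12$ require

$$u\sim Ar^{\mu},\qquad v\sim h\lambda(\mu)Ar^{-\mu}\qquad(r\to0),$$

with $\lambda$ real or infinite. This is the helicity conserving family of refs. 3 and 4. It is symmetric for any function $\lambda(\mu)$. By (2.6), bound states occur when

$$\lambda(\mu)=\frac{\kappa}{q+hp}\left(\frac\kappa2\right)^{-2\mu}\frac{\Gamma(\frac12+\mu)}{\Gamma(\frac12-\mu)} . \tag{4.2}$$

The choice $\lambda=0$ gives no bound states, so helicity conservation alone does not forbid the symmetry. This choice is, however, discontinuous at integer flux. It also violates time reversal invariance, which at $\mu=0$ sends $\lambda$ to $-1/\lambda$.

Continuity is restored by the choice

$$\lambda(\mu)=\ell^{2\mu}\left(\frac{1-2\mu}{1+2\mu}\right)^2,$$

where $\ell$ is a length. The series solutions of (2.3) which begin with $u=r^\mu$ and with $v=r^{-\mu}$ have only simple poles, at $\mu=-\frac12$ and $\mu=\frac12$ respectively. The admitted solution therefore passes continuously into the regular one at both ends of the interval.

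For $q>p$ the right side of (4.2) is positive, with a simple zero at $\mu=\frac12$ and a simple pole at $\mu=-\frac12$. The left side has a double zero and a double pole at these points. The two sides must cross, and there is a bound state for every $q>p$, as (C) requires.

Finally, consider a cylinder of radius $R_0$ on which $\chi$ vanishes. At $|q|=p$ each partial wave of each component of $\chi$ is a combination of $r^{m}$ and $r^{-m}$ for some $m>0$, or of $1$ and $\ln r$. No such function can vanish at $R_0$ and remain bounded. This tube has no threshold state, and (B) requires total flip. A bare filament, on the other hand, always has a threshold state at integer flux, where the particle is free. For a filament it is therefore (A) and (C) which carry information.

## V. Conclusion

The assertion that helicity conservation forbids the symmetry $\alpha\to\alpha+1$ needs an additional hypothesis, as ref. 5 and the example $\lambda=0$ show. Either of two has been found to suffice. One is time reversal invariance. The other is continuity together with the absence of spacelike bound states. With either of them the assertion holds for every elastic tube, and the presence of singular wave functions plays no part in the proof. Every continuous boundary condition which reconciles the two laws must break time reversal invariance and must also bind spacelike states.

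In the time reversal invariant case the conflict is as large as unitarity allows, and (3.3) gives the exact amount by which one law must be relaxed in order to approach the other. The quantity $\Delta$ refers to amplitudes, as does the symmetry discussed in ref. 4. A large $\Delta$ is compatible with a cross section that is periodic in $\alpha$.

The restriction of (A) to half-integer flux cannot be removed. The filament with $\lambda=0$ for $\mu>0$ and $\lambda=\infty$ for $\mu<0$ is symmetric, time reversal invariant and helicity conserving at every other flux.

Only the exterior equation $\Lambda^2\chi=p^2\chi$ and the flow through a circle have entered the argument. Results (A) and (B) therefore hold also for the Pauli equation, including the extensions of ref. 6, and for massless particles, where they concern chirality. The analysis is a single particle one and does not extend to tubes which absorb the particle or exchange energy with it.
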